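\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbf{T}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Op}{\mathbf{O}}
\newcommand{\Sp}{\mathbf{S}}
\newcommand{\Om}{\boldsymbol{\Omega}}
\newcommand{\As}{\mathsf{A}}
\newcommand{\dd}{\mathrm{d}}

\title{Super-leading logarithms in gaps between jets:\\
Hard-collinear splittings and multiple Coulomb gluons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Super-leading logarithms have so far been resummed with all out-of-gap radiation
taken to be soft, and their series in Coulomb gluons has been summed in closed
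form only at large $N$. We resum the terms with two Coulomb gluons together with
any number of hard-collinear initial-state splittings, for all partonic channels
at exact $N$. At fixed $\alpha_s\ln(Q/Q_0)$ these splittings change the resummed
cross-section at order $\alpha_s$. For incoming quarks and antiquarks we also sum
the soft terms with one vetoed gluon over any number of Coulomb gluons, in closed
form at exact $N$.
\end{abstract}

\section{Introduction}

A veto on QCD radiation removes real emissions while leaving the virtual
corrections that would have cancelled them. In the gaps-between-jets
cross-section, transverse momentum above $Q_0$ is forbidden in a rapidity interval
of width $Y$ between jets produced at a scale $Q$. The perturbative series then
contains powers of $L=\ln(Q/Q_0)$.

The first resummations \cite{KOS,OS} treated virtual gluons inside the gap.
Dasgupta and Salam \cite{DS} showed that gluons outside it contribute at the same
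accuracy. Forshaw, Kyrieleis and Seymour \cite{FKS1,FKS2} then found that Coulomb
(or Glauber) gluons obstruct the cancellation of radiation collinear to the beams,
which produces a super-leading term $\alpha_s^4L^5$. Keates and Seymour \cite{KS}
took the calculation to fifth order and obtained the $\alpha_s^5L^7$ coefficients.

The whole tower $\alpha_s^mL^{2m-3}$ was resummed by Becher, Neubert and Shao
\cite{BNS}, and for arbitrary incoming partons in \cite{BNSS}. Running coupling was
treated in \cite{RG}. Terms with more than two Coulomb gluons were obtained order
by order in \cite{Gq,Gg} and summed in closed form at large $N$ in \cite{largeN}.
Most recently, the terms with two Coulomb gluons have been resummed by Monte Carlo
at leading non-zero colour \cite{Schalch}, and Dasgupta, Fraley, Monni and
Nabeebaccus \cite{DFMN} have included all powers of $Y$ for the Drell--Yan process.

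These resummations have two limitations. The first is that the radiation collinear
to the beams is soft. A hard splitting also changes the colour of an incoming
parton, and may turn a quark into a gluon, so it cannot be absorbed into the parton
distributions when it occurs above a Coulomb gluon. The necessary anomalous
dimension is known \cite{BNSS,FHP}. It has been used at three loops to study
factorization \cite{restore,low}, and such splittings are present in numerical
amplitude-level evolution \cite{NS}. In the resummations, however, it is listed as
a missing correction \cite{dijet} or approximated by taking the parton
distributions at the hard scale \cite{VBF}. The second limitation is that no closed
form for the sum over Coulomb gluons is available at finite $N$.

In this paper we remove the first limitation for the terms with two Coulomb gluons,
and the second for incoming quarks and antiquarks. Equation~(\ref{master}) includes
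any number of soft and hard splittings, for any hard process and gap shape, with
one vetoed gluon. Equation~(\ref{wide}) does the same to all orders in $Y$ for a
wide gap. Equation~(\ref{asy}) shows that the hard splittings survive at order
$\alpha_s$ when $\alpha_sL$ is held fixed. Equation~(\ref{allC}) is the sum over
Coulomb gluons at exact $N$.

Section~\ref{calc} contains the calculation, Section~\ref{res} the results and
their checks, and Section~\ref{out} an outlook. Some colour algebra and the
estimates needed for the large-logarithm limits are given in the appendices.

\section{All Order Calculation}\label{calc}

\subsection{Overview and Notation}

Partons 1 and 2 are incoming, with flavours $b_i$ and momentum fractions $x_i$. All
colour charges $\T_j$ are treated as outgoing, $N\ge3$, and $n=N^2-1$. We order
emissions in $t=\ln(Q/k_T)$ and define
\begin{equation}
a(t)=\frac{2\alpha_s(k_T)}{\pi},\qquad
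\xi(t_1,t_2)=\int_{t_1}^{t_2}\dd t\,a(t),\qquad
u(t)=\frac12\int_0^t\dd t'\,a(t')\,t'.
\end{equation}
We abbreviate $a_j=a(t_j)$ and $u_j=u(t_j)$. A Coulomb gluon carries the colour
operator $\K=\T_1\cdot\T_2$, and a virtual gluon in the gap carries
\begin{equation}
\G=-\sum_{i<j}w_{ij}\,\T_i\cdot\T_j,\qquad
w_{ij}=\int_{\rm gap}\frac{\dd y\,\dd\phi}{2\pi}\,
\frac{k_T^2\;p_i.p_j}{2\,(p_i.k)(p_j.k)}.
\end{equation}
For a rapidity slice $w_{12}$ is the width, and we write $Y=w_{12}$ for any gap.
With $w_{jj}=0$ we also need
\begin{equation}
\J=\frac12\sum_j(w_{2j}-w_{1j})\T_j,\qquad \J'=\J-\frac Y2(\T_1-\T_2).
\end{equation}
The operator $\J'$ involves only final-state partons.

Let $\Op(t)$ be the weight, including parton distributions, with which a colour
state present at scale $t$ contributes to the cross-section. It starts from
$\Op(L)=f_{b_1}(x_1,Q_0)f_{b_2}(x_2,Q_0)\mathbf1$ and obeys
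\begin{align}
-\frac{\dd\Op}{\dd t}&=a(t)\Big(-\tfrac12\{\G,\Op\}+i\pi[\K,\Op]
+\mathcal C_1\Op+\mathcal C_2\Op\Big),\label{evol}\\
(\mathcal C_i\Op)_b&=\frac12\sum_{b'}\bar P_{bb'}\otimes
\Sp_{bb'}^\dagger\Op_{b'}\Sp_{bb'}+\frac{\gamma_b}2\Op_b
+t\,C_b\big(\Sp_{bb}^\dagger\Op_b\Sp_{bb}-\Op_b\big).\label{coll}
\end{align}
Here $b$ is the flavour on beam $i$, $C_b$ is its Casimir, and the convolution is in
$x_i$. The colour vertex $\Sp_{bb'}$, normalised by $\Sp^\dagger\Sp=1$, replaces $b$
by its parent $b'$ and an emitted parton. The leading-order DGLAP kernels are
$\bar P_{bb'}+\gamma_b\delta_{bb'}\delta(1-z)$, where $\bar P$ contains $1/(1-z)_+$
and no delta function. The last term of eq.~(\ref{coll}) is soft emission, real
and virtual, over a rapidity range $t$. We refer to the other two terms as hard
splittings. The cross-section is
\begin{equation}
\frac{\sigma}{\sigma_0}=\frac{\langle\Op(0)\rangle}{f_{b_1}(x_1,Q)f_{b_2}(x_2,Q)},
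\end{equation}
where $\sigma_0$ is the Born cross-section and the brackets denote the average in
the normalised Born colour state.

This is the one-loop evolution of \cite{BNSS} (see also \cite{FHP}), with the two
simplifications usual for super-leading logarithms. First, wide-angle radiation
outside the gap is omitted. It cancels if only one wide-angle gluon is kept, as in
\cite{BNS,BNSS}, and it is sub-leading in the wide-gap approximation of
\cite{KS,DFMN}. Second, the rapidity range $\ln(2E_i/k_T)$ is replaced by $t$,
which changes only terms with fewer logarithms. We therefore obtain the highest
power of $L$ for each number of hard splittings. The part of a hard splitting at
$z=1$ can be altered by a rescaling of $Q$, but the part at $z<1$ cannot. What
follows is derived from eqs.~(\ref{evol}) and (\ref{coll}), and any further
approximation is stated where it is made.

\subsection{Evolving the Incoming Partons}

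A splitting conserves the total colour along its beam. The operators $\G$ and $\J$
depend on the partons along a beam only through this total. The same is true of
$\T_t$, the total colour on the side of the gap containing parton 1. Any function
$\mathbf Z$ of these operators thus satisfies $\mathbf Z\Sp=\Sp\mathbf Z$, so that
\begin{equation}\label{coh}
\mathcal C_i(\Op\mathbf Z)=(\mathcal C_i\Op)\mathbf Z,\qquad
\mathcal C_i(\mathbf Z\Op)=\mathbf Z\,(\mathcal C_i\Op).
\end{equation}
This is colour coherence. It leaves us to find the action of $\mathcal C_i$ on an
operator $\mathbf A$ that involves only the incoming parton. The vertices give
\begin{equation}\label{maps}
\Sp_{bb}^\dagger\mathbf A\Sp_{bb}=\frac{\T^c\mathbf A\T^c}{C_b},\quad
\big(\Sp_{gq}^\dagger\mathbf A\Sp_{gq}\big)_{cd}=2\,{\rm Tr}(\T^c\mathbf A\T^d),\quad
\Sp_{qg}^\dagger\mathbf A\Sp_{qg}=\frac{\T^cA_{cd}\T^d}{C_F}.
\end{equation}
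In the last two expressions $\T$ is the quark or antiquark generator.

These maps commute with colour rotations, so they preserve the representation $R$
in which $\mathbf A$ transforms. For a quark, $\mathbf A$ is a combination of
$\mathbf 1$ and $\T^c$. For a gluon it may also contain $(\D^c)_{de}=d^{cde}$ and
the representations called $10$, $\overline{10}$, $27$ and $0$ \cite{DM}. For quarks
and antiquarks we define $\D$ by $\{\T^c,\T^d\}=\delta^{cd}/N+d^{cde}\D^e$, so that
$\D=\pm\T$ with opposite signs for $q$ and $\bar q$. An adjoint operator can then be
written for all flavours as $\varphi_b\T^c+\chi_b\D^c$, with
$\varphi_q=\varphi_{\bar q}$ and $\chi_q=\chi_{\bar q}$. The two terms do not mix,
and we call them $8_T$ and $8_D$.

In each sector eq.~(\ref{maps}) is multiplication by a number $c^R_{bb'}$, given in
table~\ref{tabc}. The diagonal entries are $c^R_{bb}=1-C_R/2C_b$, because
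$[\T^c,[\T^c,\mathbf A]]=C_R\mathbf A$. The others follow from
$2\,{\rm Tr}(\T^c\T^e\T^d)=\frac12(\T^e\pm\D^e)_{cd}$,
$-if^{ecd}\T^c\T^d=\frac N2\T^e$ and $d^{ecd}\T^c\T^d=\frac{N^2-4}{2N}\D^e$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$R$ & $C_R$ & $\kappa_R$ & $c_{qq}$ & $c_{qg}$ & $c_{gq}$ & $c_{gg}$\\
\hline
$1$ & $0$ & $N$ & $1$ & $1$ & $1$ & $1$\\
$8_T$ & $N$ & $N/2$ & $-1/n$ & $N^2/n$ & $1/2$ & $1/2$\\
$8_D$ & $N$ & $N/2$ & $-1/n$ & $(N^2-4)/n$ & $1/2$ & $1/2$\\
$10,\overline{10}$ & $2N$ & $0$ & & & & $0$\\
$27$ & $2N+2$ & $-1$ & & & & $-1/N$\\
$0$ & $2N-2$ & $1$ & & & & $1/N$\\
\hline
\end{tabular}
\caption{Colour factors of a splitting, with $\kappa_R=N-C_R/2$. The representation
$0$ is absent for $N=3$.}\label{tabc}
\end{table}

The soft term of eq.~(\ref{coll}) is now $-tC_R/2$. It does not depend on flavour
and so commutes with the hard terms. The collinear evolution of one beam from $t_2$
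to $t_1$ is therefore
\begin{equation}\label{U}
U(t_1,t_2)\big|_R=e^{-C_R(u_2-u_1)}\exp\!\Big[\tfrac12\,\xi(t_1,t_2)\,P^R\otimes\Big],
\qquad
P^R_{bb'}=c^R_{bb'}\bar P_{bb'}+\gamma_b\delta_{bb'}\delta(1-z).
\end{equation}
For $R=1$ this is DGLAP evolution. The other kernels are the ones that evolve
colour non-singlet double parton distributions \cite{DOS,BDK}. The reading of soft
emission as a Casimir is used for quarks in \cite{DFMN}.

We need two objects on each beam. Writing $f(t)$ for the distributions at scale
$Qe^{-t}$, they are
\begin{equation}
\Phi^c(t_1,t_2)=U(t_1,t_2)\big[f(t_2)\,\T^c\big]=\varphi\,\T^c+\chi\,\D^c,
\qquad \B^{ec}=\{\T^e,\Phi^c\}=\sum_R\B_R^{ec}.
\end{equation}
The coefficient $\chi$ is generated by the valence distributions $f_q-f_{\bar q}$.
The decomposition of $\B$ is
\begin{align}
q,\bar q:\quad\B^{ec}&=(\varphi\pm\chi)\,\delta^{ec}/N
+d^{ech}(\varphi\D^h+\chi\T^h),\label{Bq}\\
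g:\quad\B^{ec}&=2\varphi\sum_{R=1,8,27,0}\kappa_R\,\mathbf P_R^{ec}
+\chi\,d^{ech}\T^h+\text{decuplets}.\label{Bg}
\end{align}
Here $(\mathbf P_R^{ec})_{kl}$ are the projectors on the symmetric product of two
adjoints \cite{DM}. In particular $\mathbf P_1^{ec}=\delta^{ec}/n$ and
$\mathbf P_8^{ec}=Nd^{ech}\D^h/(N^2-4)$.

\subsection{Adding Two Coulomb Gluons}

Consider first the terms linear in $\G$. Below the vetoed gluon $\Op$ is
proportional to the identity, so Coulomb gluons cancel there. By eq.~(\ref{coh}),
$\Op$ remains proportional to $\G f(t)f(t)$ from the vetoed gluon up to the next
Coulomb gluon, which we place at $t_2$. The integral over the vetoed gluon gives a
factor $-\xi(t_2,L)$, and the Coulomb gluon gives $i\pi[\K,\G]$. Using
eq.~(\ref{coh}) again, evolution to $t_1$ turns $f(t_2)f(t_2)[\K,\G]$ into
\begin{equation}\label{first}
[\Phi_1\cdot\Phi_2,\G]=2i\,\V\cdot\J',\qquad \V^c=f^{cde}\Phi_1^d\Phi_2^e.
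\end{equation}
The $w_{12}$ term of $\G$ drops out because $\Phi_1\cdot\Phi_2$ commutes with
$\T_1+\T_2$, and hence with $\K$. The harder Coulomb gluon, at $t_1$, gives a second
commutator. We show in appendix~\ref{appA1} that
\begin{equation}\label{second}
[\K,2i\V\cdot\J']=\sum_R\kappa_R\Big[\big(\Phi_1^e\B_{2R}^{ec}-\Phi_2^e\B_{1R}^{ec}\big)\J^c
-\frac Y2\,\B_{1R}^{ec}\B_{2R}^{ec}\Big]+\frac{YN^2}4\,\Phi_1\cdot\Phi_2 .
\end{equation}
Each term is a product of one operator on each beam, possibly multiplied by $\J$.
The remaining evolution therefore acts on the beams separately. We define
\begin{equation}
\hat\Phi_i=\frac{\Phi_i(0,t_2)}{f_{b_i}(x_i,Q)},\qquad
\hat\B_{iR}=\frac{U(0,t_1)\,\B_{iR}(t_1,t_2)}{f_{b_i}(x_i,Q)},
\end{equation}
both evaluated at the Born flavour and momentum fraction. The contribution of two
Coulomb gluons is then
\begin{multline}\label{master}
\frac{\sigma^{(2)}}{\sigma_0}=\pi^2\int_0^L\!\dd t_2\int_0^{t_2}\!\dd t_1\,
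a_1a_2\,\xi(t_2,L)\,
\Big\langle\frac{YN^2}4\,\hat\Phi_1\cdot\hat\Phi_2\\
+\sum_R\kappa_R\Big[\big(\hat\Phi_1^e\hat\B_{2R}^{ec}-\hat\Phi_2^e\hat\B_{1R}^{ec}\big)\J^c
-\frac Y2\,\hat\B_{1R}^{ec}\hat\B_{2R}^{ec}\Big]\Big\rangle .
\end{multline}
The decuplets do not contribute, since $\kappa_{10}=0$. Equation~(\ref{master})
holds for any hard process, with running coupling and any number of soft or hard
splittings. A single Coulomb gluon contributes only if the Born amplitudes are
complex. By eq.~(\ref{first}) it gives
$2\pi\int_0^L\dd t_2\,a_2\,\xi(t_2,L)\langle f^{cde}\hat\Phi_1^d\hat\Phi_2^e\J'^c\rangle$.

\subsubsection{Wide Gaps}

For a wide gap $\G=Y\T_t^2$, and we can keep all powers of $\G$. We follow
\cite{DFMN} in projecting on the eigenstates of $\T_t^2$ between the Coulomb gluons.
Suppose that the Born amplitude exchanges one irreducible representation $\lambda$
across the gap. Its colour state is then
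$(\dim\lambda)^{-1/2}\sum_m|m\rangle_1|m\rangle_2$, where the subscripts label the
two sides.

By eq.~(\ref{coh}) the veto evolution commutes with the collinear evolution. With
$\mathbf E(t,t')=\exp[-\frac12Y\xi(t,t')\T_t^2]$, the operator just above the harder
Coulomb gluon is
\begin{equation}\label{nested}
-\pi^2\Big[\K,\;\mathbf E(t_1,t_2)\,\big[\Phi_1\cdot\Phi_2,\mathbf E(t_2,L)^2\big]\,
\mathbf E(t_1,t_2)\Big].
\end{equation}
Factors of $\mathbf E$ on the far left or right reach the Born state, where
$\T_t^2=C_\lambda$. What remains is the evolved average of
$\K\,F(\T_t^2)\,\Phi_1\cdot\Phi_2$, for some function $F$, and its conjugate.

Fix the splittings above $t_1$, and let $\mathbf W_i$ be the product of their
vertices on beam $i$. The map $|m,e\rangle\mapsto\Phi_1^e\mathbf W_1|m\rangle_1$
commutes with colour rotations. We can therefore pass $F(\T_t^2)$ through it, where
it becomes $F(C_\rho)$ on each component $\rho$ of $\lambda\otimes8$. The sums over
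splittings on the two beams are independent, so the average is
${\rm Tr}[A_1FA_2^T]/\dim\lambda$, with
\begin{equation}\label{Adef}
\langle m,d|A_i|m',e\rangle=
\frac{{}_i\langle m|\,U(0,t_1)\big[\T^d\Phi^e(t_1,t_2)\big]\,|m'\rangle_i}{f_{b_i}(x_i,Q)}.
\end{equation}
This is known from eqs.~(\ref{U})--(\ref{Bg}), since
$\T^d\Phi^e=\frac12(\B^{de}+if^{deh}\Phi^h)$.

The terms with $\rho=\lambda$ cancel in eq.~(\ref{nested}). Every other $\rho$ occurs
once in $\lambda\otimes8$, so $A_i$ acts on it as a number $A_{i\rho}$. With
$\delta_\rho=(C_\rho-C_\lambda)/2$ we obtain
\begin{multline}\label{wide}
\frac{\sigma^{(2)}}{\sigma_0}=-2\pi^2e^{-YC_\lambda\xi(0,L)}
\sum_{\rho\ne\lambda}\frac{\dim\rho}{\dim\lambda}
\int_0^L\!\dd t_2\int_0^{t_2}\!\dd t_1\,a_1a_2\\
\times e^{-Y\delta_\rho\xi(t_1,t_2)}\big(1-e^{-2Y\delta_\rho\xi(t_2,L)}\big)\,
{\rm Re}\big(A_{1\rho}A_{2\bar\rho}\big).
\end{multline}

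\subsection{Summing the Coulomb Gluons}\label{sumC}

We now return to first order in $\G$, with any gap shape, and allow any number of
Coulomb gluons. In this subsection the coupling is fixed, hard splittings are
dropped, and each incoming parton is a quark or an antiquark.

Define $2i\X=[\K,\G]$ and $\Om=[\K,i\X]$. Setting $\Phi=\T$ in eq.~(\ref{second})
gives $\Om=\Om_0+\Om_{1/2}+\Om_1$, where
\begin{equation}
\Om_0=-\tfrac12YC_F,\qquad \Om_{1/2}=\tfrac12(\T_1-\T_2)\cdot\J,
\end{equation}
and the remainder $\Om_1$ is adjoint on both beams. Soft emission multiplies $\Om_v$
by $-vNt$ and $\X$ by $-Nt$.

The operator $\K$ has two eigenvalues. They differ by $\omega=1$ for $qq$ or
$\bar q\bar q$, and by $\omega=N/2$ for $q\bar q$. Since $\X$ is a commutator with
$\K$, it connects the two eigenspaces, and $[\K,\Om]=i\omega^2\X$. Also
$[\K,\T_1-\T_2]=2i\V$ and $(\T_1-\T_2)^2$ commutes with $\K$, so
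$[\K,\Om_{1/2}]=i\X$. Hence
\begin{equation}
[\K,\Om_v]=i\beta_v\X,\qquad \beta_0=0,\quad\beta_{1/2}=1,\quad\beta_1=\omega^2-1.
\end{equation}

Let $X$ and $\Omega_v$ be the Born averages of these operators after evolution from
$t$ to $0$ by Coulomb gluons and soft emission. We use the variables
\begin{equation}
s=t\sqrt{\frac{aN}2},\qquad \nu=\frac{\pi^2a}{N},\qquad
\epsilon=\sqrt{2\nu},\qquad \eta=\frac{\nu\beta_1}2 .
\end{equation}
Equation~(\ref{evol}) becomes
\begin{equation}\label{ode}
X'=-2sX+\epsilon\sum_v\Omega_v,\qquad \Omega_v'=-2vs\,\Omega_v-\epsilon\beta_vX,
\end{equation}
where the prime is $\dd/\dd s$. This system is equivalent to the one whose iterates
are studied in \cite{Gq,RG}. The evolved average of $\G$ has $t$-derivative
$-2\pi aX$, so the Coulomb gluons contribute
\begin{equation}\label{sigC}
\frac{\sigma_C}{\sigma_0}=2\pi a^2\int_0^L\dd t\,(L-t)\,X.
\end{equation}

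Equation~(\ref{ode}) resembles a multi-level Landau--Zener problem with a source.
Such problems are often solved by a Laplace transform \cite{DO}, and here the useful
transform is in $s^2$. Put
\begin{equation}
h(p)=\int_0^\infty\dd s\,e^{-ps^2}X(s),\qquad
\tilde\Omega_v(p)=\int_0^\infty\dd s\,2s\,e^{-ps^2}\Omega_v(s).
\end{equation}
These converge for ${\rm Re}\,p>0$ (appendix~\ref{appB2}). We multiply the second
equation of (\ref{ode}) by $e^{-ps^2}$ and the first by $2se^{-ps^2}$, and integrate
by parts:
\begin{equation}
\tilde\Omega_v=\frac{\Omega_v(0)-\epsilon\beta_vh}{p+v},\qquad
4(p+1)\frac{\dd h}{\dd p}+2h=-\epsilon\sum_v\tilde\Omega_v .
\end{equation}
This is a single first-order equation for $h$. In terms of $P=p+1$ its integrating
factor is
\begin{equation}
\mu(P)=\sqrt P\,\Big(\frac{P}{P-\frac12}\Big)^{\nu}e^{\eta/P}.
\end{equation}
The constant of integration is fixed by $\sqrt p\,h\to\frac{\sqrt\pi}2X(0)$ as
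$p\to\infty$. Integrating from $P$ to infinity, and writing the integration variable
as $P/\zeta^2$, we find
\begin{equation}\label{hsol}
h=\frac{\sqrt\pi\,X(0)}{2\mu(P)}+\frac\epsilon2\sum_v\Omega_v(0)\int_0^1
\frac{\dd\zeta}{P-(1-v)\zeta^2}
\Big(\frac{P-\frac12}{P-\frac12\zeta^2}\Big)^{\nu}e^{-\eta(1-\zeta^2)/P}.
\end{equation}

Now $h$ is the Laplace transform of $X/2s$ with respect to $s^2$. We invert it,
rescale $z=Ps^2$, and set $t=t_2$ and $\zeta=t_1/t_2$. With $\tau_j=aNt_j^2/2$,
eq.~(\ref{sigC}) becomes
\begin{equation}\label{allC}
\frac{\sigma_C}{\sigma_0}=2\pi a^2\int_0^L\dd t_2\,(L-t_2)
\Big[\langle\X\rangle\,\Xi(\tau_2)
+\pi a\sum_v\langle\Om_v\rangle\int_0^{t_2}\dd t_1\,\Xi_v(\tau_1,\tau_2)\Big],
\end{equation}
where
\begin{align}
\Xi_v(\tau_1,\tau_2)&=\oint\frac{\dd z}{2\pi i}\,\frac{e^{z-\tau_2}}{z-(1-v)\tau_1}
\Big(\frac{2z-\tau_2}{2z-\tau_1}\Big)^{\nu}e^{-\eta(\tau_2-\tau_1)/z},\\
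\Xi(\tau)&=\sqrt\pi\int\frac{\dd z}{2\pi i}\,\frac{e^{z-\tau}}{\sqrt z}
\Big(1-\frac{\tau}{2z}\Big)^{\nu}e^{-\eta\tau/z}.
\end{align}
The first contour encircles $[0,\tau_2]$ and the second encircles $(-\infty,\tau/2]$,
both anticlockwise. For $\nu=\eta=0$ we have $\Xi_v=e^{(1-v)\tau_1-\tau_2}$, which is
the known result for two Coulomb gluons. All further Coulomb gluons are contained in
the two factors that depend on $\nu$ and $\eta$.

\section{Results}\label{res}

We first give the effect of hard splittings on the resummed cross-section. Let
\begin{equation}
\bar C_i(t)=\frac{\big[U(0,t)\big|_{R=1}\,Cf(t)\big]_{b_i}(x_i)}{f_{b_i}(x_i,Q)},
\end{equation}
where $C$ multiplies each flavour by its Casimir. Leading-order DGLAP evolution
preserves positivity. For positive distributions, $\bar C_i(t)$ is therefore a
weighted mean of $C_F$ and $C_A$. It is the mean Casimir of the ancestor, at scale
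$Qe^{-t}$, of the parton that enters the hard process.

Let $\sigma^{(2)}_{\rm soft}$ be eq.~(\ref{master}) without hard splittings and with
the distributions taken at $Q$. This is the existing resummation \cite{BNSS,RG,VBF}.
We show in appendix~\ref{appB1} that, as $\alpha_s\to0$ at fixed $\alpha_sL$,
\begin{equation}\label{asy}
\frac{\sigma^{(2)}-\sigma^{(2)}_{\rm soft}}{\sigma_0}=
-\frac{2\pi^2Y}{N^2-1}\int_0^L\frac{\dd t}{t}\,a(t)\,\xi(t,L)
\Big[\bar C_1(t)\bar C_2(t)-C_{b_1}C_{b_2}\Big]+O(\alpha_s^{3/2}).
\end{equation}
The integral is of order $\alpha_s$. In the same limit
$\sigma^{(2)}_{\rm soft}/\sigma_0$ consists of a term of order
$\alpha_s\ln(1/\alpha_s)$ and a term of order $\alpha_s$ \cite{BNSS}. Hard splittings
are thus of the same order as terms which that resummation retains. The integral
depends on the hard process only through the flavours and momentum fractions of the
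incoming partons. It lowers the cross-section when both are quarks or antiquarks and
raises it when both are gluons.

We next specialise to the wide-gap processes of \cite{KS}, and write
$A_\rho=e^{-Nu_2}\As_\rho(u_1)$. For gluon exchange $\lambda=8$ and
$\rho=1,10,\overline{10},27,0$. Without hard splittings we find
(appendix~\ref{appA2})
\begin{equation}\label{Asoft}
\As^q_\rho=\frac{e^{Nu}-1+n\delta_{\rho1}}{2N},\qquad
\As^g_\rho=\frac{\kappa_\rho}4+\frac1N\sum_{R=1,8,27,0}
\kappa_R^2\,e^{(N-C_R)u}\,P_R(\rho),
\end{equation}
with the numbers $P_R(\rho)$ given by eq.~(\ref{cross}). For singlet exchange between
quarks $\rho=8$ and $\As^q=e^{Nu}/2N$.

One hard splitting enters through
$r_{bb'}=(\bar P_{bb'}\otimes f_{b'})/f_b$, evaluated at $Q$. In $r_{gq}$ we sum over
all quarks and antiquarks. With $\xi_j=\xi(0,t_j)$, a splitting that preserves flavour
shifts $u_j\to u_j+\xi_jr_{bb}/4C_b$ on its own beam. One that changes flavour adds
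\begin{equation}\label{dA}
\delta\As^q=\frac{r_{qg}}{2n}\Big[\xi_2\As^q+\frac N2\xi_1e^{Nu_1}\Big],\qquad
\delta\As^g=\frac{r_{gq}}4\Big[-\xi_2\As^g
+\xi_1\Big(\As^q-\As^g+\frac{e^{Nu_1}}{2N}\Big)\Big].
\end{equation}
In eq.~(\ref{wide}) these give the terms with one hard splitting at every order. The
first is
\begin{equation}\label{four}
\sigma_{{\rm hard},\alpha_s^4}=\sigma_0\Big(\frac{2\alpha_s}\pi\Big)^4
\ln^4\Big(\frac Q{Q_0}\Big)\,\pi^2Y\sum_{\rm beams}\big(k\,r_{bb}+k'\,r_{bb'}\big),
\end{equation}
where $b'$ is the other type of parton. The coefficients are in table~\ref{tabk}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{2.1}
\begin{tabular}{|l|c|c|}
\hline
Process and beam & $k$ & $k'$\\
\hline
$qq$, either beam & $-\dfrac{N(2N^2-3)}{96(N^2-1)}$ & $\dfrac{3N^2-2}{96N(N^2-1)}$\\
$qg$, quark beam & $-\dfrac{5N^3}{96(N^2-1)}$ & $-\dfrac{N(N^2-4)}{96(N^2-1)}$\\
$qg$, gluon beam & $-\dfrac{5N}{192}$ & $-\dfrac{5N}{192}$\\
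$gg$, either beam & $-\dfrac{7N^2+12}{192N}$ & $-\dfrac{5N}{192}$\\
$qq$ with singlet exchange, either beam & $\dfrac N{96}$ & $-\dfrac{N^2+2}{96N}$\\[1ex]
\hline
\end{tabular}
\caption{The fourth-order coefficients of one hard splitting.}\label{tabk}
\end{table}

Finally, we give the sum over Coulomb gluons for $\tau=aNL^2/2\to\infty$ at fixed $a$.
With $g(\zeta)=(2-\zeta^2)^{-\nu}e^{-\eta(1-\zeta^2)}$, appendix~\ref{appB2} gives
\begin{multline}\label{asyC}
\frac{\sigma_C}{\sigma_0}=\nu aL\,\bigg\{
\langle\Om_0\rangle\Big[\ln4\tau+\gamma_E-2+2\int_0^1\!\dd\zeta\,\frac{g-1}{1-\zeta^2}\Big]
+4\langle\Om_{1/2}\rangle\int_0^1\!\frac{g\,\dd\zeta}{2-\zeta^2}\\
+2\langle\Om_1\rangle\int_0^1\!g\,\dd\zeta
+\sqrt{\frac{2\pi}\nu}\,\langle\X\rangle\,2^{-\nu}e^{-\eta}+o(1)\bigg\}.
\end{multline}
This is exact in $N$ and in $\pi^2a$. The coefficient of the logarithm is not changed
by further Coulomb gluons. For $qq$ scattering $\eta=0$, and their whole effect is
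carried by the exponent $\nu=2\pi\alpha_s/N$, which vanishes in the large $N$ limit.
For gluon exchange across a wide gap, $\langle\X\rangle=0$,
$\langle\Om_{1/2}\rangle=YN/2$ and $\langle\Om_1\rangle=-Y/2N$.

\subsection{Checks}

We have compared the soft limit of our formulae with the published results.

At fixed coupling $u=at^2/4$. Define
$I_j(u_1)=4\sum_\rho(\dim\rho/\dim\lambda)\,\delta_\rho^j\,\As_{1\rho}\As_{2\bar\rho}$.
Expanding eq.~(\ref{wide}) in $Y$ gives
\begin{equation}
\frac{\sigma^{(2)}}{\sigma_0}=\pi^2a^3\!\int_0^L\!\dd t_2\int_0^{t_2}\!\dd t_1\,
(L-t_2)e^{-2Nu_2}\Big\{-YI_1+aY^2\big[C_\lambda LI_1+(L-t_1)I_2\big]+\dots\Big\}.
\end{equation}
To the orders required, eq.~(\ref{Asoft}) yields
\begin{equation}
\begin{array}{lll}
qq: & -I_1=C_F+u+(N-\tfrac12N^3)u^2, & I_2=\tfrac14n+\tfrac12Nu,\\[0.6ex]
qg: & -I_1=N-N^2u-(N^3-3N)u^2, & I_2=\tfrac12N^2+3Nu,\\[0.6ex]
gg: & -I_1=N-3(N^2+4)u-\tfrac12N(5N^2-28)u^2, & I_2=\tfrac32(N^2+4)-\tfrac12N(N^2-20)u,
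\end{array}
\end{equation}
while for singlet exchange $I_1=C_Fe^{2Nu}$ and $I_2=\frac14ne^{2Nu}$. The integrals are
\begin{equation}
\int_0^L\!\dd t_2\int_0^{t_2}\!\dd t_1\,(L-t_2)\,t_1^jt_2^l
=\frac{L^{j+l+3}}{(j+1)(j+l+2)(j+l+3)}.
\end{equation}
These reproduce all twelve super-leading coefficients of \cite{KS}. For example, in
$gg$ scattering the coefficients of $\pi^2a^4YL^5$, $\pi^2a^5Y^2L^6$ and
$\pi^2a^5YL^7$ are $-(3N^2+4)/80$, $(11N^3-28N)/960$ and $(35N^3+108N)/6720$. The
terms linear in $Y$ follow equally from eq.~(\ref{master}).

The $\pi^2$ terms of \cite{KS} with no gluon outside the gap also agree, with one
exception. For $gg$ scattering at fourth order we find $+\pi^2Y^2(N^2+36)/48$, where
\cite{KS} has the opposite sign. The same $I_2$ enters the fifth-order terms, on which
we agree, so this appears to be a misprint.

For Drell--Yan production $\lambda$ is the fundamental representation and
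$\As_\rho=(e^{Nu}-1)/2N$. We measure $t$ from $Qe^{-Y/2}$, where the out-of-gap region
opens in that process, and include the Sudakov factor from higher scales.
Equation~(\ref{wide}) then becomes eq.~(14) of \cite{DFMN}.

For small $\tau_j$ we have $\Xi_v=1-\frac12\nu\omega^2(\tau_2-\tau_1)+\dots$, omitting
terms independent of $\nu$. Equation~(\ref{allC}) thus contains
$-\omega^2\pi^4a^5L^5\langle\Om\rangle/60$. For $\omega=1$ this gives the $\pi^4Y$ terms
of \cite{KS} for both kinds of exchange between quarks. For $q\bar q$ scattering these
terms acquire a factor $N^2/4$. At large $N$, $\nu\to0$, and for $q\bar q$ scattering
$\eta\to\pi N\alpha_s/4$. The four terms of eq.~(\ref{asyC}) then reduce to the leading
terms of eqs.~(2.24), (2.23), (2.22) and (2.19) of \cite{largeN}.

\section{Outlook}\label{out}

We have resummed the super-leading logarithms with two Coulomb gluons together with
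the full one-loop collinear evolution of the incoming partons. Each beam is described
by DGLAP kernels with modified colour factors, so the result could be evaluated with
standard evolution methods. We have made no numerical study. Equation~(\ref{asy})
suggests that the effect will be largest for quarks at small $x$, whose ancestors are
often gluons.

The hard splittings supply the dependence on the shape of the parton distributions in
the tower $\alpha_s^mL^{2m-4}$, but they do not complete that tower. Wide-angle
radiation outside the gap, and the imaginary parts of one-loop matrix elements and of
the two-loop anomalous dimension, can enter at the same order.

The sum over Coulomb gluons is restricted to incoming quarks and antiquarks, at fixed
coupling and without hard splittings. The transform of section~\ref{sumC} can be
applied to incoming gluons, but it then gives coupled equations, which we have not
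solved.

\appendix

\section{Colour Algebra}

\subsection{The Second Commutator}\label{appA1}

On the $R$ component of a pair of adjoint indices, the product of the two charges is
$C_R/2-N=-\kappa_R$. For a gluon this gives
$\T^e\T^c=\sum_R\kappa_R\mathbf P_R^{ec}$, summed over all components, whose symmetric
part is the first term of eq.~(\ref{Bg}). The matrix $\{\T^e,\D^c\}$ is antisymmetric,
so it contains only $8_T$ and decuplets. Its $8_T$ part follows from
${\rm Tr}(\T^e\D^c\T^h)=\frac N2d^{ech}$.

We use $[\T^h,\Phi^d]=if^{hdk}\Phi^k$ and
\begin{equation}
[\T_1^h\T_2^h,\Phi_1^d\Phi_2^e]=\tfrac12[\T_1^h,\Phi_1^d]\{\T_2^h,\Phi_2^e\}
+\tfrac12\{\T_1^h,\Phi_1^d\}[\T_2^h,\Phi_2^e].
\end{equation}
With $\M=\sum_R\kappa_R\B_R$ these give
\begin{equation}\label{KV}
[\K,i\V^c]=-\tfrac12f^{cde}f^{hdk}\big(\Phi_1^k\B_2^{he}-\Phi_2^k\B_1^{he}\big)
=\tfrac12\big(\Phi_1^e\M_2^{ec}-\Phi_2^e\M_1^{ec}\big).
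\end{equation}

Since $[\T^2,\Phi^h]=0$, we have $f^{hec}\B^{ec}=0$. The antisymmetric part of $\B$
therefore consists of decuplets, and $\M^{ec}$ is symmetric. It follows that
\begin{equation}\label{sym}
\Phi_1^e\T_1^c\,\M_2^{ec}=\Phi_2^e\T_2^c\,\M_1^{ec}
=\tfrac12\sum_R\kappa_R\B_{1R}^{ec}\B_{2R}^{ec}.
\end{equation}
The identity $f^{hec}\B^{ec}=0$ also gives
$\V\cdot\T_2=-\V\cdot\T_1=\frac{iN}2\Phi_1\cdot\Phi_2$. As $\K$ commutes with
$\T_1+\T_2$, we have $[\K,i\V]\cdot(\T_1+\T_2)=0$. By eqs.~(\ref{KV}) and (\ref{sym})
this means
\begin{equation}
\Phi_1^e\,\M_2^{ec}\T_2^c=\Phi_2^e\,\M_1^{ec}\T_1^c .
\end{equation}
Take parton 1 to be a quark with $\Phi_1=\T_1$. Equation~(\ref{Bq}) gives
$\M_1^{ec}\T_1^c=\frac14N^2\T_1^e$, and hence $\M^{ec}\T^c=\frac14N^2\Phi^e$ for any
parton and any $\Phi$. Therefore
\begin{equation}
[\K,i\V]\cdot(\T_1-\T_2)=\tfrac12\sum_R\kappa_R\B_{1R}^{ec}\B_{2R}^{ec}
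-\tfrac14N^2\,\Phi_1\cdot\Phi_2 .
\end{equation}
Finally, $\K$ commutes with $\J'=\J-\frac Y2(\T_1-\T_2)$, which gives
eq.~(\ref{second}).

\subsection{Gluon Exchange}\label{appA2}

For gluon exchange the state $|m\rangle_i$ is proportional to the generator $\T^m$.
Taking the matrix element in eq.~(\ref{Adef}) is then the same as applying the map
$\Sp_{gb}^\dagger\mathbf A\Sp_{gb}$ of eq.~(\ref{maps}). On the component $\rho$ of
$8\otimes8$, the gluon operator $if^{deh}\T^h$ has eigenvalue $\kappa_\rho$. We write
$P_R(\rho)$ for the eigenvalue of $\mathbf P_R^{de}$. The operator
$d^{deh}\T^h+if^{deh}\D^h$ is odd under exchange of the two adjoints, so it vanishes
on every $\rho\ne8$.

For a quark, soft evolution turns $\T^d\T^e$ into
$e^{-Nu_2}[\T^d\T^e+(e^{Nu_1}-1)\delta^{de}/2N]$. The first term vanishes unless
$\rho$ occurs in $q\bar q$, and it equals $C_F$ for $\rho=1$. This gives $\As^q$. For
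a gluon, eq.~(\ref{Bg}) with $c^R_{gg}=\kappa_R/N$ gives $\As^g$.

The four numbers $P_R(\rho)$ are fixed, for $\rho\neq8$, by
\begin{equation}\label{cross}
P_1=\frac1n,\quad
P_8=\frac{2n\delta_{\rho1}-2-N\kappa_\rho}{N^2-4},\quad
\sum_RP_R=\frac{n\delta_{\rho1}+\varsigma_\rho}2,\quad
\sum_R\kappa_RP_R=-\frac{\kappa_\rho}2 .
\end{equation}
Here $\varsigma_\rho=-1$ for the decuplets and $+1$ otherwise. The second relation
comes from evaluating $\As^q(0)$ again using eq.~(\ref{Bq}), which gives
$[2+N\kappa_\rho+(N^2-4)P_8]/4N$. The third is completeness of the symmetric
projectors. The fourth holds because, for a single gluon, $\T^d\T^e$ vanishes on
$\rho\ne8$. Expanding in $u$,
\begin{equation}
\begin{gathered}
\As^g_1=N-\frac{N^2}2u+\frac{N(N^2+12)}4u^2+\dots,\qquad
\As^g_{10}=\frac32u+\dots,\\
\As^g_{27,0}=\frac1N+\frac{N\pm2}{2N}u+\frac{3N^2\mp2N+8}{4N}u^2+\dots
\end{gathered}
\end{equation}
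The dimensions are $n(N^2-4)/4$ for each decuplet and $N^2(N\pm3)(N\mp1)/4$ for $27$
and $0$.

At first order in hard splittings, writing $f(t_2)$ in terms of $f(0)$ cancels the
$\gamma_b$ terms and adds $-\frac12\xi_2\sum_{b'}r_{bb'}$ times the soft result. For
$b'=b$ each sector is then multiplied by $1-\xi\,r_{bb}C_R/4C_b$, which is the shift
of $u_j$ quoted in section~\ref{res}.

For $b'\ne b$ a splitting between the Coulomb gluons has weight
$\frac12(\xi_2-\xi_1)r_{bb'}$, and one above them has weight $\frac12\xi_1r_{bb'}$. For
a Born quark, table~\ref{tabc} shows that these multiply
\begin{equation}
\frac{N^2}n\As^q\qquad\text{and}\qquad\frac{N^2}n\As^q+\frac{N}{2n}e^{Nu_1}
\end{equation}
respectively. For a Born gluon they multiply
\begin{equation}
\frac12\As^g\qquad\text{and}\qquad\frac12\As^q+\frac{e^{Nu_1}}{4N}.
\end{equation}
In this case the valence term drops out, by the exchange symmetry noted above and
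because $c_{gg}^{10}=0$. Adding the three contributions gives eq.~(\ref{dA}).

\section{Large-Logarithm Limits}

\subsection{Hard Splittings}\label{appB1}

We let $a_0=a(0)\to0$ with $a_0L$ fixed and with $a(t)/a_0$ bounded above and below by
positive constants. Each term in the average in eq.~(\ref{master}) has the form $S\Psi$,
where
\begin{equation}
S=\exp\big[-2N(u_2-u_1)-(C_{R_1}+C_{R_2})u_1\big]
\end{equation}
and $\Psi(t_1,t_2)$ depends on the scales only through $\xi_1$ and $\xi_2$. We assume
that the distributions are regular enough for $\Psi$ to have bounded first derivatives
in $\xi_1$ and $\xi_2$. This holds automatically for fixed Mellin moments, where the
kernels are finite matrices. The soft result is obtained by replacing $\Psi$ by
$\Psi(0,0)$, and $\Psi-\Psi(0,0)=O(a_0t_2)$. Below, $c$ stands for positive constants.

If $(R_1,R_2)\ne(1,1)$ then $C_{R_1}+C_{R_2}\ge N$, so $S\le e^{-Nu_2}\le e^{-ca_0t_2^2}$.
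Since $\xi(t_2,L)$ is bounded, such a term contributes to the left-hand side of
eq.~(\ref{asy}) at most
\begin{equation}
c\,a_0^3\int_0^\infty\dd t_2\,t_2^2\,e^{-ca_0t_2^2}=O(a_0^{3/2}).
\end{equation}

There is one term with $(R_1,R_2)=(1,1)$. The singlet part of $\{\T^e,\T^c\}$ is
$2C_b\delta^{ec}/n$, so this term has
\begin{equation}
\Psi(t,t)=-\frac{2NY}n\,\bar C_1(t)\bar C_2(t).
\end{equation}
Using $u_2-u_1\ge ca_0t_2(t_2-t_1)$ we find
\begin{equation}
E(t_2)\equiv\int_0^{t_2}\dd t_1\,a_1(t_2-t_1)S\le
c\,\min\Big(a_0t_2^2,\frac1{a_0t_2^2}\Big),
\end{equation}
and hence $\int_0^\infty E\,\dd t=O(a_0^{-1/2})$. Replacing $\Psi(t_1,t_2)$ by
$\Psi(t_2,t_2)$ thus costs at most $ca_0^2\int E\,\dd t=O(a_0^{3/2})$. The remaining
$t_1$ integral satisfies
\begin{equation}
Nt_2\int_0^{t_2}\dd t_1\,a_1S=1-e^{-2Nu_2}+NE(t_2),
\end{equation}
because $\partial S/\partial t_1=Na_1t_1S$. It multiplies
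$a_2\,\xi(t_2,L)[\Psi(t_2,t_2)-\Psi(0,0)]/Nt_2=O(a_0^2)$. The last two terms on the
right therefore contribute $O(a_0^{3/2})$, and the first gives eq.~(\ref{asy}).

\subsection{Coulomb Gluons}\label{appB2}

In eq.~(\ref{ode}), $\Omega_0$ is constant. Put $c=\epsilon\Omega_0/2$, and for $s\ge1$
define
\begin{equation}
\mathcal R^2=(X-c/s)^2+\sum_{v:\,\beta_v>0}\Omega_v^2/\beta_v .
\end{equation}
If $\beta_1=0$ then $\Omega_1$ is a decaying Gaussian and we treat it as a source. The
couplings between $X-c/s$ and the other $\Omega_v$ cancel in the derivative of
$\mathcal R^2$, leaving $\mathcal R'\le-s\mathcal R+O(1/s)$. Hence
$X=c/s+O(s^{-2})$ and the $\Omega_v$ are bounded, so the transforms of
section~\ref{sumC} exist.

Let $c_0=\int_0^\infty\dd s\,[X-\theta(s-1)\,c/s]$. Then, as $p\to0$ and
$\tau\to\infty$,
\begin{equation}
h(p)=c_0-\frac c2(\ln p+\gamma_E)+o(1),\qquad
\int_0^{\sqrt\tau}\!\dd s\,\Big(1-\frac s{\sqrt\tau}\Big)X=c_0+\frac c2(\ln\tau-2)+o(1).
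\end{equation}
We read off $c_0$ from eq.~(\ref{hsol}) at $P=1+p$. Only the $v=0$ term is singular,
and for it we use $g(1)=1$ and
$\int_0^1\dd\zeta/(P-\zeta^2)=\frac12\ln(4/p)+o(1)$. Substituting in
eq.~(\ref{sigC}) gives eq.~(\ref{asyC}).

\end{document}
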